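\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mB}{\mathcal{B}}

\title{Tight Bounds for Counting and Tracking Triangles\\ in Distributed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the communication needed to approximate the number of triangles in a graph whose $m$ edges are partitioned among $k$ servers. For two servers and $T$ triangles, the answer is known to be $S=\min\{m/\sqrt T,\,m^{3/2}/T\}$, up to logarithmic factors. For $k$ servers, simulating a streaming algorithm costs $kS$, which leaves a gap of a factor $k$. We show that the true overhead is $\sqrt k$: for constant accuracy, the complexity in the coordinator model is $\widetilde\Theta(k+\min\{m,\sqrt k\,S\})$. The upper bound also holds when edges keep arriving and the count must be reported at all times, even if the edges are chosen adaptively. Our protocols never identify the edges or vertices that lie in many triangles. They list the triangles in a few vertex samples that are chosen without looking at the graph, and we use the max-stability of exponential random variables to show that these lists contain a uniformly random triangle.
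\end{abstract}

\section{Introduction}

The number of triangles is one of the basic statistics of a network, and the cost of approximating it is well understood when a single machine reads the graph. Nearly tight bounds are known for multi-pass streams \citep{MVV16,BC17} and for query access \citep{ELRS17}. Large graphs, however, are often recorded at many sites, each of which sees some of the edges. The scarce resource is then communication.

The standard abstraction is the \emph{coordinator model}, in which each of $k$ servers has a private channel to a coordinator. In its dynamic version, \emph{distributed monitoring} \citep{CMY11}, the input arrives over time. For frequency moments, a long line of work has determined the dependence on $k$ in both models; see \citet{WXZ26} for the most recent step. For triangles, \citet{WZ17} showed that exact answers cost about as much as sending the whole input, and \citet{FGO17} studied the property testing relaxation. To our knowledge, the dependence on $k$ of approximate counting has remained open.

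The difficulty comes from \emph{heavy} edges, which lie in a large share of the triangles. Servers can sample their edges in a coordinated way almost for free, but such a sample is likely to miss a heavy edge. The server that holds this edge cannot recognize it alone, and every word that helps it to do so may have to be sent to all $k$ servers. This raises the following question: \emph{how much more does it cost to approximate the triangle count with $k$ servers than with two?} We show that the answer is a factor of $\sqrt k$.

\subsection{Our Results and Comparison to Previous Theoretical Works}

Let $G$ be a simple graph on the vertex set $[n]$ with at most $m$ edges, each held by exactly one server. Let $t$ be its number of triangles. Given $T\ge1$ and $0<\eps<1/2$, an \emph{$(\eps,T)$-estimate} is a number $\hat t$ with
\[
|\hat t-t|\le\eps\max\{t,T\}.
\]
This is a $(1\pm\eps)$-approximation whenever $t\ge T$. We write
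\[
S(m,T)=\min\Big\{\frac m{\sqrt T},\ \frac{m^{3/2}}T\Big\},
\qquad
Q=k+\min\big\{m,\ \sqrt k\,S(m,T)\big\}.
\]
The notation $\tO$ hides factors polylogarithmic in $nk$. Table~\ref{tab:results} collects the bounds.

\subsubsection{Coordinator Model}

Here the input is fixed. In each step the coordinator sends a message to a server of its choice and receives a reply.

\begin{theorem}\label{thm:static}
For every $0<\delta<1/2$, there is a protocol in the coordinator model that outputs an $(\eps,T)$-estimate with probability at least $1-\delta$ and communicates $\tO(\poly(1/\eps)\log(1/\delta)\,Q)$ bits.
\end{theorem}

The protocol does not need a lower bound on $t$ as advice. If it is run with $T=1$, then with probability $1-\delta$ its cost obeys the stated bound with $\max\{t,1\}$ in place of $T$. Section~\ref{sec:static} gives an overview, and Appendix~\ref{app:static} gives the proof.

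The bound $Q$ is optimal for all values of the parameters.

\begin{theorem}\label{thm:lower}
Let $k\ge2$, let $m$ be sufficiently large, let $n\ge201m^3$, and let $T$ be an integer with $1\le T\le m^{3/2}/10$. Any protocol in the coordinator model that distinguishes triangle-free graphs from graphs with at least $T$ triangles, with probability at least $2/3$, communicates $\Omega(Q)$ bits.
\end{theorem}

Every $(\eps,T)$-estimate makes this distinction. The theorem is discussed in Section~\ref{sec:lower} and proved in Appendix~\ref{app:lower}.

\subsubsection{Distributed Monitoring}

Here up to $m$ distinct edges arrive one at a time, each at one server. After an arrival that server may start an exchange of messages, which ends before the next arrival. The coordinator must always hold an estimate for the current graph. An \emph{adaptive adversary} chooses each edge and its server after seeing all previous estimates.

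\begin{theorem}\label{thm:monitor}
There is a monitoring protocol that communicates $\tO(\poly(1/\eps)\,Q)$ bits in total and, against any adaptive adversary, holds an $(\eps,T)$-estimate at all times with probability at least $2/3$.
\end{theorem}

See Section~\ref{sec:monitor} for the idea and Appendix~\ref{app:monitor} for the proof. A monitoring protocol gives a coordinator protocol with a constant factor more communication and $O(k)$ additional bits: ask the servers in turn to insert their edges. Thus Theorem~\ref{thm:lower} shows that Theorem~\ref{thm:monitor} is tight apart from its additive term $k$.

\begin{table}[t]
\caption{Communication for constant $\eps$. Here $S=S(m,T)$, and $\Delta_E$ is the largest number of triangles on one edge. Sending all edges costs $\tO(m)$ in either model.}
\label{tab:results}
\begin{center}
\small
\renewcommand\arraystretch{1.35}
\begin{tabular}{|l|l|l|}
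\hline
\textbf{Problem}&\textbf{Implied by previous work}&\textbf{Our results}\\\hline
Coordinator,&$\tO(kS)$ \citep{MVV16}&$\tO(k+\min\{m,\sqrt kS\})$\\
upper bound&$\tO(k+m/\sqrt T+m\Delta_E/T)$ \citep{PT12}&\\\hline
Coordinator,&$\Omega(S)$ \citep{BC17}&$\Omega(k+\min\{m,\sqrt kS\})$\\
lower bound&&\\\hline
Monitoring&$\tO(k+m/\sqrt T+m\Delta_E/T)$ \citep{PT12},&$\tO(k+\min\{m,\sqrt kS\})$,\\
&for non-adaptive streams&for adaptive streams\\\hline
\end{tabular}
\end{center}
\end{table}

For example, take $T=m$ and $k=\sqrt m$. In the worst case, none of the earlier upper bounds improves on sending the entire graph, and the earlier lower bound is $\Omega(\sqrt m)$. The true complexity is $\widetilde\Theta(m^{3/4})$. We do not determine the optimal dependence on $\eps$, and we do not restrict the memory or running time of the parties.

\paragraph{Related Techniques.}
Reductions from approximate counting to detection in sampled products of vertex sets are due to \citet{DLM22}. \citet{CEV25} showed that small products suffice. These reductions choose later products according to earlier answers. We use products drawn independently of the graph, because this is what lets us bound their communication cost and use them for monitoring.

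Max-stability is a common sketching tool \citep{And17}. \citet{CEI22} applied it to triangle counting, using predicted triangle counts to locate the maximizing edge. We apply it to the true counts, once for each vertex of a triangle, and only in the analysis. Broadcasting the edges at sampled vertices, so that heavy edges can be recognized, is the distributed form of a step of \citet{MVV16}. Estimating a reciprocal probability by a waiting time goes back to \citet{KLM89}. Using fresh randomness whenever the output changes is the sketch switching of \citet{BJWY22}.

Our hard graphs are an unbalanced version of those of \citet{BC17}. We analyze them by isolating one channel, following \citet{PVZ12} and \citet{WZ17}, and then use a direct sum argument in the style of \citet{BJKS04}.

\paragraph{Preliminaries.}
We identify a triangle with its increasing triple of vertices, and $\mT\subseteq[n]^3$ denotes the set of triangles. The neighborhood of $v$ is $\Gamma(v)$ and its degree is $d_v$. A \emph{word} has $O(\log(nk))$ bits. We assume $T\le n^3$. The parties know $n,m,T,k$ and share a random string, which the adversary does not see. There is no global clock.

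The coordinator fetches pending items from the servers one at a time. This changes costs by a constant factor and lets it halt any subprotocol once a prescribed budget is spent. Starting or halting a subprotocol costs $O(k)$ words. We often use that $S(m,\cdot)$ is nonincreasing and that $S(m,T/\rho)\le\rho\,S(m,T)$ for $\rho\ge1$.

\section{Triangle Counting in the Coordinator Model}\label{sec:static}

The protocol has a listing part, where the factor $\sqrt k$ arises, and a counting part, which deals with heavy edges and vertices.

\paragraph{Listing a Product Sample.}
Let $A,B,C$ be independent random vertex sets with rates $p_A\ge p_B\ge p_C$ whose product is about $1/T$. We want all triangles in $A\times B\times C$. The coordinator can collect every relevant edge, at cost $mp_Ap_B$. It can instead broadcast the edges incident to the sparsest set $C$, at cost $kmp_Ap_C$, after which each server finds the triangles closed by its own edges. The geometric mean of these two costs is at most $m\sqrt{k/T}$.

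When $T>m$ we need a third option. The coordinator broadcasts only the edges $vw$ between $B$ and $C$, and intersects the two neighborhoods inside $A$ for each of them. It either collects both lists or broadcasts the shorter one. Another geometric mean bounds the cost by $k+p_A\sqrt{k\,d_vd_w}$, and the sum of $\sqrt{d_vd_w}$ over all edges is $O(m^{3/2})$.

\paragraph{Choosing the Rates.}
No single choice of rates works for all graphs. If all triangles share one edge, both of its endpoints must be kept, whereas a clique calls for three equal rates. We therefore list the triangles for all $O(\log^2n)$ dyadic choices with a given product. Every triangle then enters the combined list $L$ with the same probability $\pi$. Nevertheless, $|L|/\pi$ is a poor estimator, since its mean may come from rare outcomes in which $L$ is huge.

What we prove instead is that $L$ usually contains a \emph{uniformly random} triangle. Choose a first vertex in proportion to its number of triangles, then a second, then a third, each time using exponential random variables. The sampling rates needed to keep these three vertices telescope, and their product is about $1/t$ whatever the graph is.

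\paragraph{From Listing to Counting.}
We discard every trial whose list is too long or too costly. For a triangle $\Delta$, let $s(\Delta)$ be the probability that a trial is kept, given that it samples $\Delta$. Since most trials are kept and contain a uniform triangle, $s(\Delta)$ is not too small for most $\Delta$. Giving each listed triangle the weight $1/s(\Delta)$ thus removes almost all of the bias, and the weights stay small. We obtain the weight by repeating the trial with $\Delta$ forced into the sample and counting the repetitions until one is kept. Algorithm~\ref{alg:estimate} gives the details.

\section{Triangle Counting in the Distributed Monitoring Model}\label{sec:monitor}

All three listing methods can be run continuously as edges arrive. We use the list as an alarm. An epoch starts by computing an estimate $\hat t$ with Theorem~\ref{thm:static} and drawing a fresh sample. The output stays at $\hat t$ until a new triangle enters the list.

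The uniform triangle argument applies to any fixed set of triples, and in particular to the triangles created during the epoch. Hence the alarm sounds by the time about $\eps\hat t$ new triangles exist, even if one heavy edge creates all of them. It is unlikely to sound much earlier, so there are few epochs. The output is constant within an epoch, so the adversary learns nothing about the sample while it is in use.

\section{Lower Bound}\label{sec:lower}

Suppose first that $k\le T\le m$. Fix a complete bipartite graph between a set $B$ of size $\sqrt{T/k}$ and a set $C$ of size $\sqrt{kT}$. A vertex joined to both sets creates $T$ triangles. One party joins $J$ vertices to $C$, and every other server joins $J$ vertices of its own to $B$. Since $C$ is $k$ times larger than $B$, both kinds of stars use about $J\sqrt{kT}$ edges in total, so we can take $J\approx m/\sqrt{kT}$. Detecting a vertex of both kinds requires $\Omega(J)$ bits on every channel, for a total of $\Omega(m\sqrt{k/T})$. For $T>m$ we replace each star center by several copies.

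\appendix

\section{Notations Table}

\begin{center}
\renewcommand\arraystretch{1.25}
\begin{tabular}{|l|l|}
\hline
Notation&Definition\\\hline
$n,\ m,\ k$&range of vertex names, bound on the edges, number of servers\\\hline
$\mT,\ t$&set and number of triangles\\\hline
$T$&count above which the error must be relative\\\hline
$S(m,T)$&$\min\{m/\sqrt T,\ m^{3/2}/T\}$\\\hline
$Q$&$k+\min\{m,\sqrt k\,S(m,T)\}$\\\hline
$L_h$&triangles of level at least $h$\\\hline
$\pi_h$&probability that a fixed triple has level at least $h$\\\hline
$\Phi_\delta$&the logarithmic factor in Lemma~\ref{lem:sample}\\\hline
\end{tabular}
\end{center}

\section{Omitted Proofs from Section~\ref{sec:static}}\label{app:static}

We describe the listing protocols in the monitoring model. They may be started when the servers already hold some edges. If no further edges arrive, they are protocols in the coordinator model.

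\subsection{Listing a Product Sample}

\begin{lemma}\label{lem:intersect}
Let $X,Y\subseteq[n]$ be growing sets. Suppose each element of $X$ is held by one server, and likewise for $Y$. A deterministic protocol maintains $X\cap Y$ at the coordinator using $O(k+\sqrt{k|X||Y|})$ words, where $|X|$ and $|Y|$ are the final sizes.
\end{lemma}

\begin{proof}
There are three methods, each of which can be started at any time. The first sends both sets to the coordinator and costs $O(k+|X|+|Y|)$. The second sends $X$ to the coordinator, who broadcasts it, and each server reports its elements of $Y$ that lie in $X$. This costs $O(k+k|X|)$. The third exchanges the roles of $X$ and $Y$.

For $W=k,2k,4k,\dots$, run the three methods in turn, abandoning a method for the next one when it would exceed $W$ words. Each value of $W$ costs $O(W)$, including the switches. Once $W$ is at least the cost of the cheapest method, that method is never abandoned. The total is therefore $O(k+\min\{|X|+|Y|,k|X|,k|Y|\})$. If $|X|\le|Y|$, the minimum is at most $\min\{2|Y|,k|X|\}\le\sqrt{2k|X||Y|}$, and the other case is symmetric.
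\end{proof}

\begin{lemma}\label{lem:box}
Fix an input whose final graph has at most $m$ edges and has $t$ triangles. Let $V_1,V_2,V_3\subseteq[n]$ be independent random sets known to all parties, where $V_j$ contains each vertex independently with probability $p_j$. Put $\theta=p_1p_2p_3$. A protocol that is deterministic given these sets maintains $\mT\cap(V_1\times V_2\times V_3)$ at the coordinator, using
\[
O\big(k+\sqrt k\,S(m,1/\theta)+t\theta\big)
\]
words in expectation.
\end{lemma}

\begin{proof}
Call the sets $A,B,C$, in such a way that $p_A\ge p_B\ge p_C$. Let $E(A,B)$ be the set of adjacent pairs in $A\times B$, and define $E(A,C)$ and $E(B,C)$ similarly. Then $\E|E(A,B)|\le2mp_Ap_B$, and likewise for the other two sets.

\emph{Method 1.} The servers send all three edge sets to the coordinator. The expected cost is $O(k+c_1)$, where $c_1=mp_Ap_B$.

\emph{Method 2.} The servers send $E(A,C)$ and $E(B,C)$, and the coordinator broadcasts them. Each required triangle is now known to the server holding its edge in $E(A,B)$, which reports it. The expected cost is $O(k+c_2+t\theta)$, where $c_2=kmp_Ap_C$.

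\emph{Method 3.} The servers send $E(B,C)$, and the coordinator broadcasts it. For each $(v,w)\in E(B,C)$, the parties run Lemma~\ref{lem:intersect} on $\Gamma(v)\cap A$ and $\Gamma(w)\cap A$. By Cauchy--Schwarz,
\[
\E\sqrt{|\Gamma(v)\cap A|\,|\Gamma(w)\cap A|}\le p_A\sqrt{d_vd_w}.
\]
Summing over ordered adjacent pairs and using Cauchy--Schwarz again gives
\[
\sum_{(v,w)}\sqrt{d_vd_w}\le\sqrt{2m}\,\Big(\sum_{v,w\in[n]}d_vd_w\Big)^{1/2}\le(2m)^{3/2}.
\]
The set $A$ is independent of $B$ and $C$. Hence the expected cost is $O(k+c_3)$, where $c_3=kmp_Bp_C+\sqrt k\,m^{3/2}\theta$.

The parties use the method with the smallest $c_i$, which depends only on known parameters. First,
\[
\min\{c_1,c_2\}\le\sqrt{c_1c_2}=m\sqrt{k\,p_A\theta}\le\sqrt k\,m\sqrt\theta.
\]
Second, if $p_A\le\sqrt{k/m}$, then $c_1\le mp_A^2\le k$. Otherwise $kmp_Bp_C=km\theta/p_A\le\sqrt k\,m^{3/2}\theta$, and so $c_3\le2\sqrt k\,m^{3/2}\theta$. Together these give $\min_ic_i\le k+2\sqrt k\,S(m,1/\theta)$.
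\end{proof}

\subsection{A Sample Containing a Uniform Triangle}

Let $x_j(v)$, for $j\in\{1,2,3\}$ and $v\in[n]$, be independent exponential random variables of rate $1$. Define
\[
\lambda_j(v)=\Big\lfloor\log_2\frac1{1-e^{-x_j(v)}}\Big\rfloor .
\]
Since $1-e^{-x_j(v)}$ is uniform on $(0,1)$, we have $\Pr[\lambda_j(v)\ge i]=2^{-i}$ for integers $i\ge0$. The \emph{level} of a triple $(u,v,w)$ is $\lambda_1(u)+\lambda_2(v)+\lambda_3(w)$. Let $L_h$ be the set of triangles of level at least $h$, and let $\pi_h$ be the probability that a fixed triple has level at least $h$. For $N>0$ and $0<\delta<1/2$, put
\[
h(N,\delta)=\max\Big\{0,\ \Big\lfloor\log_2\frac N{8\ln^3(3/\delta)}\Big\rfloor\Big\},
\qquad
\Phi_\delta=c_0\log_2^2(2n)\ln^3(3/\delta),
\]
where $c_0$ is a sufficiently large absolute constant.

\begin{lemma}\label{lem:sample}
Let $0<N\le2n^3$ and $h=h(N,\delta)$.
\begin{enumerate}
\item[(i)] $\pi_h\le\Phi_\delta/N$.
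\item[(ii)] A protocol that is deterministic given the $\lambda_j(v)$ maintains $L_h$ at the coordinator. On any fixed input with at most $m$ edges and $t$ triangles, it uses at most $\Phi_\delta\,(k+\sqrt k\,S(m,N)+t/N)$ words in expectation.
\item[(iii)] For every fixed $\mF\subseteq[n]^3$ with $|\mF|\ge N$, there is a triple $\Delta^*$, determined by the $x_j(v)$, that is uniformly distributed on $\mF$ and has level at least $h$ with probability at least $1-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A triple has level at least $h$ exactly when it lies in one of the products
\[
\{\lambda_1\ge i_1\}\times\{\lambda_2\ge i_2\}\times\{\lambda_3\ge i_3\},
\qquad i_1,i_2,i_3\ge0,\quad i_1+i_2+i_3=h.
\]
There are at most $(h+1)^2=O(\log^2(2n))$ of them. Each has $\theta=2^{-h}\le16\ln^3(3/\delta)/N$. A union bound gives (i). Running Lemma~\ref{lem:box} on every product gives (ii).

For (iii), recall max-stability. If $y_1,y_2,\dots$ are independent exponentials of rate $1$ and $a_1,a_2,\dots$ are finitely many positive weights with sum $a$, then $y_i/a_i$ is minimized at $i$ with probability $a_i/a$. Moreover, $a\min_i(y_i/a_i)$ is exponential of rate $1$.

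Let $f(u)$ be the number of triples in $\mF$ that begin with $u$, and let $f(u,v)$ be the number that begin with $(u,v)$. Considering only positive weights, define
\[
u^*=\arg\min_u\frac{x_1(u)}{f(u)},\qquad
v^*=\arg\min_v\frac{x_2(v)}{f(u^*,v)},\qquad
w^*=\arg\min_{w:\,(u^*,v^*,w)\in\mF}x_3(w).
\]
The families $x_1,x_2,x_3$ are independent. Hence $\Delta^*=(u^*,v^*,w^*)$ equals a given $(u,v,w)\in\mF$ with probability
\[
\frac{f(u)}{|\mF|}\cdot\frac{f(u,v)}{f(u)}\cdot\frac1{f(u,v)}=\frac1{|\mF|}.
\]
Furthermore,
\[
x_1(u^*)=E_1\frac{f(u^*)}{|\mF|},\qquad
x_2(v^*)=E_2\frac{f(u^*,v^*)}{f(u^*)},\qquad
x_3(w^*)=\frac{E_3}{f(u^*,v^*)},
\]
where each $E_j$ is exponential of rate $1$. With probability at least $1-\delta$, all three $E_j$ are at most $\ln(3/\delta)$. In that case
\[
x_1(u^*)\,x_2(v^*)\,x_3(w^*)=\frac{E_1E_2E_3}{|\mF|}\le\frac{\ln^3(3/\delta)}N .
\]
Since $1-e^{-x}\le x$, we have $\lambda_j(v)\ge\log_2(1/x_j(v))-1$. So the level of $\Delta^*$ is at least $\log_2(N/(8\ln^3(3/\delta)))$. It is also nonnegative, and therefore it is at least $h$.
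\end{proof}

\subsection{Proof of Theorem~\ref{thm:static}}

The graph is now fixed. Let $1\le g\le2n^3$ be a guess for $t$, and let $0<\gamma<1/2$. Set
\begin{gather*}
h=h(\gamma g,\gamma),\qquad\pi=\pi_h,\qquad\Lambda=4g\pi,\qquad
R=\Big\lceil\frac\Lambda\gamma\ln\frac1\gamma\Big\rceil,\\
W=\frac{\Phi_\gamma}\gamma\Big(k+\sqrt k\,S(m,\gamma g)+\frac4\gamma\Big).
\end{gather*}
Lemma~\ref{lem:sample}(i) gives $\Lambda\le4\Phi_\gamma/\gamma$.

A \emph{trial} draws fresh values $\lambda_j(v)$ and runs the protocol of Lemma~\ref{lem:sample}(ii) with a budget of $W$ words. It \emph{succeeds} if the protocol finishes and $|L_h|\le\Lambda/\gamma$. Success is determined by the values $\lambda_j(v)$. For $\Delta\in\mT$, let
\[
s(\Delta)=\Pr[\text{success}\mid\Delta\in L_h].
\]
The parties can run a trial \emph{conditioned on} $\Delta=(u,v,w)$ as follows. The coordinator announces $\Delta$, using $O(k)$ words that are not charged to the budget. The parties draw $(\lambda_1(u),\lambda_2(v),\lambda_3(w))$ conditioned on having sum at least $h$, and they draw all other values as usual. Such a trial succeeds with probability exactly $s(\Delta)$.

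\begin{algorithm}[ht]
\caption{One Estimate in the Coordinator Model}\label{alg:estimate}
\begin{algorithmic}[1]
\STATE \textbf{Input:} A guess $g$ and an accuracy $\gamma$.
\STATE Run a trial. If it does not succeed, \textbf{return} $Y=0$.
\FOR{each triangle $\Delta$ in the list $L_h$ of this trial}
\STATE Run independent trials conditioned on $\Delta$, until one succeeds or $R$ have been run.
\STATE Let $Z_\Delta$ be the number of trials that were run.
\ENDFOR
\STATE \textbf{return} $Y=\pi^{-1}\sum_\Delta Z_\Delta$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:bad}
If $\gamma g\le t\le4g$, then at most $4\gamma t$ triangles have $s(\Delta)<\gamma/\Lambda$.
\end{lemma}

\begin{proof}
We have $\E|L_h|=t\pi\le\Lambda$. By Lemma~\ref{lem:sample}(ii), the expected cost of listing is at most $\gamma W$. By Markov's inequality, a trial fails with probability at most $2\gamma$.

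Let $\mB$ be the set of triangles with $s(\Delta)<\gamma/\Lambda$. Take $\Delta^*$ from Lemma~\ref{lem:sample}(iii) with $\mF=\mT$. Since $\Delta^*$ is uniform,
\begin{align*}
\frac{|\mB|}t=\Pr[\Delta^*\in\mB]
&\le\Pr[\Delta^*\notin L_h]+\Pr[\text{failure}]+\sum_{\Delta\in\mB}\Pr[\Delta\in L_h\text{ and success}]\\
&\le\gamma+2\gamma+t\pi\cdot\frac\gamma\Lambda\le4\gamma.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:estimate}
The output of Algorithm~\ref{alg:estimate} always satisfies $0\le Y\le4gR/\gamma$. If $t\le4g$, then $|\E Y-t|\le20\gamma g$.
\end{lemma}

\begin{proof}
There are at most $\Lambda/\gamma$ summands, each at most $R$, so $Y\le\Lambda R/(\gamma\pi)=4gR/\gamma$.

A triangle $\Delta$ contributes to the sum with probability $\pi s(\Delta)$. Given that it does, $\E Z_\Delta=\sum_{j=0}^{R-1}(1-s(\Delta))^j$. Therefore
\[
\E Y=\sum_{\Delta\in\mT}\Big(1-(1-s(\Delta))^R\Big).
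\]
This lies in $[0,t]$, which proves the claim when $t<\gamma g$. Otherwise, every triangle with $s(\Delta)\ge\gamma/\Lambda$ contributes at least $1-\gamma$, by the choice of $R$. Lemma~\ref{lem:bad} then gives $\E Y\ge(1-5\gamma)t\ge t-20\gamma g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
If $m\le\sqrt k\,S(m,T)$, the servers send all their edges. So assume that $Q=k+\sqrt k\,S(m,T)$.

Let $\gamma=\eps/42$. Let $g_0$ be the least power of two that is at least $n^3$, and put $\delta'=\delta/(1+\log_2g_0)$. For $g=g_0,g_0/2,\dots$, compute the average $\hat t$ of $r=\lceil8R^2\gamma^{-4}\ln(2/\delta')\rceil$ independent runs of Algorithm~\ref{alg:estimate}. Stop and output $\hat t$ as soon as $\hat t\ge g$ or $g\le T$.

By Lemma~\ref{lem:estimate} and Hoeffding's inequality, a round with $t\le4g$ satisfies
\[
|\hat t-t|\le21\gamma g=\eps g/2
\]
with probability at least $1-\delta'$. With probability at least $1-\delta$, this holds in all such rounds. Assume that it does.

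The condition $t\le4g$ holds initially. It is preserved, because a round that does not stop has $t<(1+\eps/2)g\le4(g/2)$. If the protocol stops with $g\le T$, its error is at most $\eps T$. If it stops with $\hat t\ge g$, then $t\ge(1-\eps/2)g\ge g/2$, and its error is at most $\eps t$.

Every round has $g>T/2$ and runs at most $r(1+R\Lambda/\gamma)$ trials, each costing $O(W)$ words. The quantities $\Lambda$, $R$ and $W/Q$ are $\tO(\poly(1/\eps))$, and $r$ is $\tO(\poly(1/\eps)\log(1/\delta))$. There are $O(\log n)$ rounds, so the stated bound holds in the worst case.

Finally, on the event above every round has $g\ge t/4$. The same calculation therefore bounds the cost with $\max\{t,T\}$ in place of $T$. To obtain this refined bound in all cases, make the decision to send all edges separately in each round, namely when $m\le\sqrt k\,S(m,g)$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:monitor}}\label{app:monitor}

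If $m\le\sqrt k\,S(m,T)$, every edge is forwarded on arrival and the count is exact. So assume that $Q=k+\sqrt k\,S(m,T)$. Let $\delta=c_1(\eps/n)^2$ for a sufficiently small absolute constant $c_1$, and write $\Phi=\Phi_\delta$. The protocol runs epochs as in Algorithm~\ref{alg:monitor}. Each epoch starts as soon as the previous one ends, before the next output is due.

\begin{algorithm}[ht]
\caption{One Epoch in the Distributed Monitoring Model}\label{alg:monitor}
\begin{algorithmic}[1]
\STATE Use Theorem~\ref{thm:static} to compute an $(\eps/4,T)$-estimate $\hat t$, with failure probability $\delta$.
\STATE Set $g=\min\{\max\{\hat t,T\},n^3\}$, $N=\eps g/2$ and $h=h(N,\delta)$.
\STATE Draw fresh values $\lambda_j(v)$ and start maintaining $L_h$, with a budget of $W'=4\Phi\,(k+\sqrt k\,S(m,N)+4/\eps)$ words.
\STATE Output $\hat t$ until the budget would be exceeded or an arrival adds a triangle to $L_h$. Then end the epoch.
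\end{algorithmic}
\end{algorithm}

Let $t_0$ be the number of triangles at the start of an epoch. Triangles created afterwards are \emph{new}. If the estimate in line~1 is correct, then
\begin{equation}\label{eq:g}
\tfrac34\max\{t_0,T\}\le g\le\tfrac54\max\{t_0,T\}.
\end{equation}

\begin{lemma}\label{lem:epoch}
Condition on the adversary's coins and on everything that precedes line~3 of an epoch, and suppose that the estimate in line~1 is correct.
\begin{enumerate}
\item[(i)] With probability at least $1-\delta$, all outputs of the epoch are $(\eps,T)$-estimates.
\item[(ii)] With probability at least $1/2$, the epoch is the last one or more than $\eps g/(8\Phi)$ new triangles are created by the time it ends.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the sequence of arrivals that the adversary would produce if the output stayed at $\hat t$ forever. Under our conditioning $\sigma$ is fixed, so it is independent of the values drawn in line~3. The actual arrivals follow $\sigma$ until the epoch ends.

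For (i), consider the first moment in $\sigma$ at which there are at least $N$ new triangles, if there is one, and let $\mF$ be the set of new triangles at that moment. By Lemma~\ref{lem:sample}(iii), with probability at least $1-\delta$ some triangle of $\mF$ has level at least $h$. In that case the epoch ends no later than that moment. All of its outputs are thus given when there are fewer than $N$ new triangles. By \eqref{eq:g}, their error is at most
\[
\frac\eps4\max\{t_0,T\}+\frac{\eps g}2\le\frac78\eps\max\{t_0,T\}\le\eps\max\{t,T\}.
\]

For (ii), let $D=\eps g/(8\Phi)$, and take the longest prefix of $\sigma$ that creates at most $D$ new triangles. By Lemma~\ref{lem:sample}(i), one of them enters $L_h$ with probability at most $D\Phi/N=1/4$. At the end of the prefix the graph has at most $t_0+D\le2g$ triangles. By Lemma~\ref{lem:sample}(ii), the expected cost of maintaining $L_h$ on the prefix is then at most $W'/4$, so the budget is exceeded there with probability at most $1/4$. If neither event occurs, the epoch outlasts the prefix, which proves (ii).
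\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monitor}]
Call an epoch \emph{long} if the event in Lemma~\ref{lem:epoch}(ii) occurs. By \eqref{eq:g}, we have $g\ge\frac38(t_0+T)$ whenever the estimate is correct. A long epoch that has a correct estimate and is not the last therefore multiplies $t+T$ by at least $1+3\eps/(64\Phi)$. Since $1\le t+T\le2n^3$, there are at most $K_0=O(\Phi\log(2n)/\eps)$ such epochs.

We halt the protocol after $K=4K_0+100$ epochs. Given the past, each epoch has a wrong estimate or is long with probability at least $1/2$. By a Chernoff bound, the probability that the protocol halts early while all estimates are correct is at most $1/100$. The probability that some estimate in line~1 is wrong, or that the event in Lemma~\ref{lem:epoch}(i) fails for some epoch, is at most $2\delta K$. This is at most $1/100$ when $c_1$ is small enough.

Since $g\ge T$, each epoch costs $\tO(\poly(1/\eps)\,Q)$ bits in the worst case. As $K=\tO(\poly(1/\eps))$, the theorem follows.
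\end{proof}

\section{Omitted Proofs from Section~\ref{sec:lower}}\label{app:lower}

\subsection{A Communication Problem}

There are $\ell$ servers. Let $J\ge40$ and $U=50(\ell+1)^2J$. The coordinator holds $x\in[U]^J$, and server $i$ holds $y^i\in[U]^J$. A \emph{coincidence} is an equality between two of $x_j,y^1_j,\dots,y^\ell_j$, for some $j$. In a \emph{no}-instance there is no coincidence. In a \emph{yes}-instance there is exactly one, and it has the form $x_j=y^i_j$.

\begin{lemma}\label{lem:comm}
A protocol that distinguishes yes-instances from no-instances with probability at least $2/3$ communicates at least $\ell J/100$ bits.
\end{lemma}

\begin{proof}
On all other inputs we cut the protocol off at its worst-case cost. Let $\mu$ be the uniform distribution on all inputs, and let $\mu_{ij}$ be $\mu$ conditioned on $x_j=y^i_j$. We have $J\binom{\ell+1}2/U\le0.01$. So $\mu$ gives a no-instance, and $\mu_{ij}$ gives a yes-instance, with probability at least $0.99$. Hence
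\begin{equation}\label{eq:gap}
\Pr_\mu[\text{answer is no}]-\Pr_{\mu_{ij}}[\text{answer is no}]\ge0.3.
\end{equation}

Fix $i$. Let $\rho$ denote all the coins, let $\Pi$ be the transcript on channel $i$ followed by the answer, and let $\omega=(\rho,\Pi)$. Regard the coordinator and the other servers as one party. Then $\Pi$ is the transcript of a two-party protocol, so the inputs consistent with $\omega$ form a rectangle. Since $\mu$ is a product distribution, $x$ and $y^i$ are independent under $\mu$ given $\omega$.

For $z\in[U]$, let
\[
\phi(z)=U\Pr_\mu[x_j=z\mid\omega],\qquad\psi(z)=U\Pr_\mu[y^i_j=z\mid\omega].
\]
Let $\alpha_j(\omega)$ and $\beta_j(\omega)$ be the total variation distances of these two conditional distributions from uniform. The averages of $\min\{\phi,1\}$ and $\min\{\psi,1\}$ over $[U]$ are $1-\alpha_j(\omega)$ and $1-\beta_j(\omega)$. Also, $\phi\psi\ge\min\{\phi,1\}+\min\{\psi,1\}-1$ pointwise. By Bayes' rule, the likelihood ratio of $\omega$ under $\mu_{ij}$ and $\mu$ is therefore
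\[
U\Pr_\mu[x_j=y^i_j\mid\omega]=\frac1U\sum_z\phi(z)\psi(z)\ge1-\alpha_j(\omega)-\beta_j(\omega).
\]
Averaging over the $\omega$ whose answer is no, and comparing with \eqref{eq:gap}, gives $\E_\mu\alpha_j+\E_\mu\beta_j\ge0.3$. By Pinsker's and Jensen's inequalities, under $\mu$,
\[
I(x_j;\omega)+I(y^i_j;\omega)\ge2(\E\alpha_j)^2+2(\E\beta_j)^2\ge0.09.
\]
The $2J$ coordinates of $x$ and $y^i$ are independent of each other and of $\rho$. Summing over $j$ thus gives
\[
0.09J\le I(x,y^i;\Pi\mid\rho)\le H(\Pi\mid\rho).
\]

Let $b_i$ be the expected number of bits on channel $i$ under $\mu$. Encode each of these bits together with its direction and a continuation flag, and append an end flag and the answer. This is a prefix-free encoding of $\Pi$, so $H(\Pi\mid\rho)\le3b_i+2$. As $J\ge40$, we get $b_i\ge J/100$. This holds for every $i$ under the same distribution $\mu$, and summing over $i$ proves the lemma.
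\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
We first prove the bound $\Omega(k)$. Suppose that the protocol always contacts fewer than $k/10$ servers. On the empty graph, some server is then contacted with probability at most $1/10$. Give that server a clique on $\lfloor\sqrt{2m}\rfloor$ vertices, which has at most $m$ edges and, for large $m$, at least $m^{3/2}/10\ge T$ triangles. The protocol still answers ``triangle-free'' with probability at least $2/3-1/10>1/3$, a contradiction.

Let $M=\min\{m,\sqrt k\,S(m,T)\}$. It remains to prove the bound $\Omega(M)$, and we may assume that $M\ge4000k$. Set
\[
\tau=\min\{T,m/16\},\qquad
\ell=\min\{k-1,T\},\qquad
a=\Big\lceil\frac T\tau\Big\rceil,\qquad
b=\Big\lceil\sqrt{\frac\tau\ell}\,\Big\rceil,\qquad
J=\Big\lfloor\frac m{4\ell ab}\Big\rfloor .
\]
Since $k\le m/4000$, we have $\ell\le\tau$. Hence $a\le2T/\tau$, $b\le2\sqrt{\tau/\ell}$ and $\tau\le\ell b^2\le4\tau$. Using $S(m,T)=m\sqrt{\min\{T,m\}}/T$, we obtain
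\[
\frac m{4ab}\ge\frac{m\sqrt{\tau\ell}}{16T}\ge\frac{\sqrt\ell\,S(m,T)}{64}\ge\frac M{91}.
\]
For the last step there are two cases. If $\ell=k-1$, then $\ell\ge k/2$. If $\ell=T$, then $T\le m$ and $\sqrt\ell\,S(m,T)=m$. It follows that $J\ge40$ and $\ell J\ge M/182$.

We now reduce from Lemma~\ref{lem:comm}. Take disjoint vertex sets $B$ of size $b$, $C$ of size $\ell b$, and $A_{j,z}$ of size $a$ for each $(j,z)\in[J]\times[U]$. They contain at most $2m+aJU\le201m^3$ vertices. The coordinator simulates server $k$ and gives it all edges between $B$ and $C$, together with all edges between $A_{j,x_j}$ and $C$ for each $j$. Server $i\le\ell$ holds all edges between $A_{j,y^i_j}$ and $B$ for each $j$. The remaining servers hold nothing.

In yes-instances and no-instances alike, $y^1_j,\dots,y^\ell_j$ are distinct for every $j$, so no edge is held twice. The number of edges is
\[
\ell b^2+2\ell abJ\le m/4+m/2\le m.
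\]
The graph is tripartite, with parts $B$, $C$ and the union of the sets $A_{j,z}$. A triangle needs a vertex of the last part that has neighbors in both $B$ and $C$. A no-instance therefore gives a triangle-free graph, while a yes-instance gives $a\cdot b\cdot\ell b\ge a\tau\ge T$ triangles. By Lemma~\ref{lem:comm}, the protocol communicates at least $\ell J/100=\Omega(M)$ bits.
\end{proof}

\end{document}
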